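\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ot}{\overline{\otimes}}

\begin{document}
\title[Nc circular maximal theorem and local smoothing]
{A short proof of the noncommutative circular maximal theorem and of local smoothing on the generalized Moyal planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of three theorems of Hong, Lai and Wang, with their full range of exponents: local smoothing on the generalized Moyal planes, its operator-valued form, and the noncommutative circular maximal theorem. The central $L_4$ estimate is obtained by repeating one elementary step: expand the fourth power, discard the terms that vanish, and apply H\"older's inequality. No Kakeya maximal inequality, square function or transference is needed.
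\end{abstract}
\maketitle

\section{Introduction}

Stein \cite{St76} proved that the spherical maximal operator is bounded on $L_p(\R^d)$ for $d\ge3$ and $p>d/(d-1)$. In the plane the operator is unbounded on $L_2$, and its boundedness for $p>2$ is a theorem of Bourgain \cite{Bo86}. Mockenhaupt, Seeger and Sogge \cite{MSS} later derived Bourgain's theorem from local smoothing, the gain of regularity that a wave enjoys after integration in time \cite{So91}. The sharp gain in the plane is due to Guth, Wang and Zhang \cite{GWZ}.

For operator-valued functions, Stein's theorem was obtained by Hong \cite{Hong}. The circular case was settled by Hong, Lai and Wang \cite{HLW}, who extended the estimate of \cite{MSS} to operator-valued waves and to waves on two-dimensional quantum Euclidean spaces. Our purpose is to give a simpler proof of their results.

Throughout, $\N$ is either the generalized Moyal plane $\mathcal R_\theta^2$, where $\theta$ is a real antisymmetric $2\times2$ matrix, or the algebra $L_\infty(\R^2)\ot\M$, where $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$. Both carry a Schwartz class $\Sc(\N)$ and Fourier multipliers $T_m$, recalled in Section \ref{S2}. In both cases the Sobolev norm is $\|f\|_{p,s}=\|T_{\langle\xi\rangle^s}f\|_p$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The solution of the wave equation with $u(0)=f_0$ and $\partial_tu(0)=f_1$ is
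\[
u(t)=T_{\cos(t|\xi|)}f_0+T_{\sin(t|\xi|)/|\xi|}f_1 .
\]
For $2<p<\infty$ put
\[
s_p=\frac12-\frac1p,\qquad \kappa(p)=\min\Big\{\frac14-\frac1{2p},\ \frac1{2p}\Big\}.
\]
The first theorem combines \cite[Theorems 1.2 and 1.3]{HLW}.

\begin{theorem}\label{thmloc}
Let $2<p<\infty$ and $\kappa<\kappa(p)$. For all $f_0,f_1\in\Sc(\N)$,
\[
\|u\|_{L_p(L_\infty([1,2])\ot\N)}\le C_{p,\kappa}\big(\|f_0\|_{p,s_p-\kappa}+\|f_1\|_{p,s_p-\kappa-1}\big).
\]
\end{theorem}

The circular means of complex order $\sigma$ are
\[
\A_t^\sigma=T_{m_\sigma(t|\xi|)},\qquad m_\sigma(r)=2^\sigma\pi r^{-\sigma}J_\sigma(r),
\]
where $J_\sigma$ is the Bessel function. Up to a constant, $\A_t^0$ is the average over the circle of radius $t$. The second theorem is \cite[Theorem 1.4]{HLW}.

\begin{theorem}\label{thmmax}
Let $\N=L_\infty(\R^2)\ot\M$, $2<p<\infty$ and $\Re\sigma>-\kappa(p)$. For all $f\in L_p(\N)$,
\[
\Big\|{\sup_{t>0}}^+\A_t^\sigma f\Big\|_p\le C_{p,\sigma}\|f\|_p .
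\]
\end{theorem}

Both theorems rest on an $L_4$ estimate with loss $\lambda^{1/8+\varepsilon}$ for waves of frequency $\lambda$. The proof in \cite{HLW} follows \cite{MSS}. It uses radial and angular decompositions, row and column square functions, an overlap count for differences of plates in $\R^3$, and an operator-valued Kakeya maximal inequality. The Moyal planes are then reached by transference. Recently Lai and Liu \cite{LL} obtained the sharp range, with $2\kappa(p)$ in place of $\kappa(p)$. They adapt a scalar energy method of OpenAI \cite{OAI}, using conserved currents on an enlarged space-time, an auxiliary Dirichlet problem, and a cancellation between the energies of $\M$ and of its opposite algebra. The argument below is much more elementary than either proof, but it does not give the larger range of \cite{LL}.

Here is the idea. We confine the frequency to a disc of radius $K^{-2}\lambda$, where $K$ is a large constant. Split any sector of this disc into $K$ equal subsectors of angle at least $\lambda^{-1/2}$, and let $v=v_1+\dots+v_K$ be the corresponding splitting of the wave. The trace of $v_{b_1}^*v_{b_2}v_{b_3}^*v_{b_4}$, suitably averaged in time, vanishes unless the pair $\{b_1,b_3\}$ is within a bounded distance of the pair $\{b_2,b_4\}$. H\"older's inequality then gives
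\[
\|v\|_4^4\le C_0K\sum_{b}\|v_b\|_4^4
\]
with an absolute constant $C_0$. We repeat this until the sectors have angle $\lambda^{-1/2}$, where the wave propagator has an integrable kernel. Since H\"older's inequality does not see the order of the factors, noncommutativity causes no difficulty, and the two algebras can be treated together.

The scalar ingredients of this scheme are known. The vanishing of the unpaired terms is the biorthogonality of Fefferman \cite{Fe73} and C\'ordoba \cite{Co77}, which was used in the noncommutative setting in \cite{Lai22,HLW}. Treating a short piece of the cone as a cylinder and iterating is the device of Pramanik and Seeger \cite{PS07}; see also \cite{BD,Yung}. The outcome is an $L_4$ decoupling inequality for the cone. The passage from decoupling to local smoothing is due to Wolff \cite{Wo00}, and it is known that for scalar functions decoupling at $p=4$ gives the exponent $1/8$ of \cite{MSS}; see \cite{So26}. The kernel bound on sectors comes from \cite{SSS}, and the deduction of the two theorems from the frequency-localized estimate follows \cite{MSS,HLW}. What we add is the observation that this route can be carried out with H\"older's inequality for the trace alone, together with a direct form of the iteration that has no Lorentz rescaling and no error terms. No decoupling theorem and no result of \cite{HLW,LL} is assumed.

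The paper is arranged as follows.
\begin{itemize}
\item Section \ref{S2} collects the background and two simple lemmas.
\item Section \ref{S3} deduces both theorems from Proposition \ref{key}.
\item Section \ref{S4} proves Proposition \ref{key}, using a kernel bound and a geometric lemma.
\item Section \ref{S5} proves these two lemmas.
\end{itemize}

\textbf{Notation:} $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the exponents and on fixed cutoff functions, but not on $\lambda$, $\theta$, $\M$ or the function being estimated. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\check m$ is the inverse Fourier transform of $m$. For self-adjoint operators, $\pm x\le a$ means $-a\le x\le a$.

\section{Preliminaries}\label{S2}

\subsection{Noncommutative $L_p$ spaces}
Let $\varphi$ be the trace of $\N$, and let $\|x\|_p=\varphi(|x|^p)^{1/p}$ be the norm of $L_p(\N)$, with $L_\infty(\N)=\N$. We use H\"older's inequality, complex interpolation of the spaces $L_p(\N)$, and the identification of $L_p(L_\infty(\Sigma)\ot\N)$ with $L_p(\Sigma;L_p(\N))$ for $p<\infty$; see \cite{PX03}. We also use that $s\mapsto s^{1/p}$ is operator monotone for $p\ge1$, and that $x\mapsto|x|$ is continuous on $L_p(\N)$ for $1<p<\infty$ \cite{Ko84}.

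\subsection{Noncommutative $\ell_\infty$-valued $L_p$ spaces}
Let $1<p<\infty$. The maximal norm $\|\sup_i^+x_i\|_p$ is the infimum of $\|a\|_{2p}\sup_i\|y_i\|_\infty\|b\|_{2p}$ over all factorizations $x_i=ay_ib$. It is a norm, and it dominates each $\|x_i\|_p$. If the $x_i$ are self-adjoint and $\pm x_i\le a$ for all $i$, then it is at most $\|a\|_p$; see \cite{Ju02,JX07}.

We quote one maximal inequality, Mei's Hardy--Littlewood theorem \cite[Theorem 3.3]{Mei}, which is needed only for the low frequencies in Theorem \ref{thmmax}. If $f\in L_p(L_\infty(\R^2)\ot\M)$ is positive, there is a positive $a$ with $\|a\|_p\lesssim\|f\|_p$ such that
\begin{equation}\label{HL}
\frac1{\pi r^2}\int_{|y|\le r}f(\cdot-y)\,dy\le a\qquad\text{for all }r>0.
\end{equation}

The next lemma builds majorants. Compare \cite[Section 3]{HLW}, where the construction in (i) is also used.

\begin{lemma}\label{major}
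{\rm(i)} If $a_k\ge0$ and $\sum_k\|a_k\|_p^p<\infty$, there is $a\in L_p(\N)$ with $a_k\le a$ for all $k$ and $\|a\|_p^p=\sum_k\|a_k\|_p^p$.

{\rm(ii)} Let $F\in C^1([1,2];L_p(\N))$ take self-adjoint values, and let $\lambda$ be a positive integer. There is $a\in L_p(\N)$ with $\pm F(t)\le a$ for $1\le t\le2$ and
\[
\|a\|_p^p\le\lambda\int_1^2\big(\|F(t)\|_p+\lambda^{-1}\|F'(t)\|_p\big)^p\,dt .
\]
\end{lemma}

\begin{proof}
For (i), take $a=(\sum_ka_k^p)^{1/p}$ and use operator monotonicity. For (ii), split $[1,2]$ into $\lambda$ closed intervals $I$ of length $1/\lambda$, and let $t_I$ minimize $\|F(t)\|_p$ on $I$. For $t\in I$,
\[
\pm F(t)=\pm F(t_I)\pm\int_{t_I}^tF'(s)\,ds\le a_I:=|F(t_I)|+\int_I|F'(s)|\,ds .
\]
Moreover $\|a_I\|_p\le\lambda\int_I(\|F\|_p+\lambda^{-1}\|F'\|_p)$. Apply Jensen's inequality, and then (i).
\end{proof}

\subsection{Quantum Euclidean spaces and Fourier multipliers}
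The algebra $\mathcal R_\theta^2$ is generated by the unitaries $U_\theta(\xi)$, $\xi\in\R^2$, which act on $L_2(\R^2)$ by $U_\theta(\xi)h(r)=e^{-\frac i2(\xi,\theta r)}h(r-\xi)$. The product $U_\theta(\xi)U_\theta(\eta)$ is $U_\theta(\xi+\eta)$ times a continuous unimodular function of $(\xi,\eta)$, and $U_\theta(\xi)^*=U_\theta(-\xi)$. The class $\Sc(\N)$ consists of the operators $U_\theta(g)=\int g(\xi)U_\theta(\xi)\,d\xi$ with $g\in\Sc(\R^2)$. The trace and the multipliers are given by
\[
\varphi(U_\theta(g))=g(0),\qquad T_mU_\theta(g)=U_\theta(mg),
\]
and $\|U_\theta(g)\|_2=\|g\|_2$. The translations are $\alpha_yU_\theta(\xi)=e^{iy\cdot\xi}U_\theta(\xi)$. See \cite{GJP,MSX} for these facts.

For $\N=L_\infty(\R^2)\ot\M$ we take $\varphi=\int\otimes\,\tau$ and $\Sc(\N)=\Sc(\R^2)\otimes\Sc(\M)$, where $\Sc(\M)$ is the span of the positive elements whose support has finite trace. Here $T_mf=(m\hat f)^\vee$ and $\alpha_yf=f(\cdot+y)$.

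In both cases $\Sc(\N)$ is dense in $L_p(\N)$ for $p<\infty$, and $(\alpha_y)$ is a weak* continuous group of trace-preserving automorphisms. For $m\in C_c^\infty(\R^2)$ the formula $T_mf=\int\check m(y)\alpha_{-y}f\,dy$ extends $T_m$ to every $L_p(\N)$, and
\begin{equation}\label{Young}
\|T_mf\|_p\le\|\check m\|_1\|f\|_p,\qquad 1\le p\le\infty .
\end{equation}
The norm $\|\check m\|_1$ is unchanged by an invertible linear change of variables, and by multiplying $m$ by a character. Integration by parts with $(1-\Delta)^2$ shows that
\begin{equation}\label{C4}
\|\check m\|_1\lesssim\|m\|_{C^4}\quad\text{if $m$ is supported in }\{|\xi|\le10\}.
\end{equation}

\begin{lemma}\label{orth}
Let $m_\nu\in C_c^\infty(\R^2)$ satisfy $\sup_\nu\|\check m_\nu\|_1\le A$ and $\sum_\nu|m_\nu|^2\le A^2$. Then for $2\le p<\infty$,
\[
\Big(\sum_\nu\|T_{m_\nu}f\|_p^p\Big)^{1/p}\le A\|f\|_p .
\]
\end{lemma}

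\begin{proof}
For $p=2$ this is Plancherel's theorem, and the corresponding bound for $p=\infty$ is \eqref{Young}. Now interpolate.
\end{proof}

Finally, let $f\in\Sc(\N)$ and $m_1,\dots,m_4\in C_c^\infty(\R^2)$. Then
\begin{multline}\label{quartic}
\varphi\big((T_{m_1}f)^*(T_{m_2}f)(T_{m_3}f)^*(T_{m_4}f)\big)\\
=\int_{\xi_1+\xi_3=\xi_2+\xi_4}\overline{m_1(\xi_1)}\,m_2(\xi_2)\,\overline{m_3(\xi_3)}\,m_4(\xi_4)\,G_f\;d\xi_1\,d\xi_2\,d\xi_3,
\end{multline}
where $G_f$ is a bounded continuous function of $(\xi_1,\dots,\xi_4)$ that does not depend on the $m_i$. Indeed, in the operator-valued case Fourier inversion gives
\[
G_f=(2\pi)^{-6}\tau\big(\hat f(\xi_1)^*\hat f(\xi_2)\hat f(\xi_3)^*\hat f(\xi_4)\big).
\]
If $f=U_\theta(g)$, the product rule for the $U_\theta(\xi)$ and the definition of $\varphi$ show that $G_f$ is $\overline{g(\xi_1)}g(\xi_2)\overline{g(\xi_3)}g(\xi_4)$ times a unimodular factor.

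\section{Proof of the main theorems}\label{S3}

Fix $\psi\in C_c^\infty((1/8,4))$ with $0\le\psi\le1$ and $\psi=1$ on $[1/4,2]$, and set
\[
W_\lambda(t)=T_{e^{it|\xi|}\psi(|\xi|/\lambda)} .
\]
The following estimate is proved in Section \ref{S4}.

\begin{proposition}\label{key}
Let $2<p<\infty$ and $\kappa<\kappa(p)$. For $\lambda\ge2$ and $f\in L_p(\N)$,
\[
\Big(\int_{-2}^2\|W_\lambda(t)f\|_p^p\,dt\Big)^{1/p}\lesssim\lambda^{s_p-\kappa}\|f\|_p .
\]
\end{proposition}

Call a family of symbols $(n_t)_{1\le t\le2}$ \emph{admissible at frequency $\lambda$} if
\[
n_t(\xi)=\sum_\pm c_{\pm,t}(\xi/\lambda)e^{\pm it|\xi|},
\]
where the amplitudes $c_{\pm,t}(\xi)$ are smooth in $(t,\xi)$, are supported in $\{1/4\le|\xi|\le2\}$, and have $C^4$ norms in $\xi$ bounded independently of $t$ and $\lambda$. In that case $T_{n_t}=\sum_\pm T_{c_{\pm,t}(\cdot/\lambda)}W_\lambda(\pm t)$. Applying \eqref{Young} and \eqref{C4} at each fixed $t$, we deduce from Proposition \ref{key} that
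\begin{equation}\label{adm}
\Big(\int_1^2\|T_{n_t}f\|_p^p\,dt\Big)^{1/p}\lesssim\lambda^{s_p-\kappa}\|f\|_p\qquad\text{for every }\kappa<\kappa(p).
\end{equation}

Let $\beta_0$ be a real even smooth function, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\beta(r)=\beta_0(r)-\beta_0(2r)$ and $\beta_j(r)=\beta(2^{-j}r)$ for $j\ge1$. Then $\beta$ is supported in $\{1/2\le|r|\le2\}$ and $\sum_{j\ge0}\beta_j=1$.

\subsection{Proof of Theorem \ref{thmloc}}
Let $s=s_p-\kappa$ and choose $\kappa<\kappa'<\kappa(p)$. It suffices to prove
\begin{equation}\label{goal}
\Big(\int_1^2\|T_{n_t}f\|_p^p\,dt\Big)^{1/p}\lesssim\|f\|_p,\qquad f\in\Sc(\N),
\end{equation}
for the two smooth symbols
\[
n_t(\xi)=\cos(t|\xi|)\langle\xi\rangle^{-s},\qquad n_t(\xi)=\frac{\sin(t|\xi|)}{|\xi|}\langle\xi\rangle^{1-s}.
\]
Write $T_{n_t}f=\sum_{j\ge0}T_{n_t\beta_j(|\cdot|)}f$, with convergence in $L_2(\N)$. The term $j=0$ satisfies \eqref{goal} by \eqref{Young} and \eqref{C4}. For $j\ge1$ and $\lambda=2^j$, the family $\lambda^sn_t(\xi)\beta_j(|\xi|)$ is admissible. Its amplitudes are, respectively,
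\[
\frac12(\lambda^{-2}+|\xi|^2)^{-s/2}\beta(|\xi|)\quad\text{and}\quad
\pm\frac{(\lambda^{-2}+|\xi|^2)^{(1-s)/2}}{2i|\xi|}\beta(|\xi|).
\]
By \eqref{adm} with $\kappa'$, the $j$th term contributes $\lesssim2^{-j(\kappa'-\kappa)}\|f\|_p$. Summing over $j$ proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thmmax}}
Choose $\kappa$ with $-\Re\sigma<\kappa<\kappa(p)$, and put $\gamma=\frac12+\Re\sigma$. The function $m_\sigma$ is smooth and even. Since $\Re\sigma>-1/2$, Hankel's formula \cite[\S7.2]{Wa} gives, for $r>0$,
\[
m_\sigma(r)=\sum_\pm C_{\sigma,\pm}\,e^{\pm ir}r^{-\sigma-\frac12}\int_0^\infty e^{-v}v^{\sigma-\frac12}\Big(1\pm\frac{iv}{2r}\Big)^{\sigma-\frac12}dv .
\]
Let $h$ be the real or the imaginary part of $m_\sigma$. Differentiating under the integral sign, we see that
\begin{equation}\label{Bessel}
h(r)=\sum_\pm e^{\pm ir}b_\pm(r),\qquad |b_\pm^{(l)}(r)|\lesssim_l r^{-\gamma-l}\quad(r\ge1,\ l\ge0).
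\end{equation}
It is enough to treat $T_{h(t|\xi|)}$ and, by splitting $f$ into four parts, to assume $f\ge0$. Put $H_{j,t}=T_{(h\beta_j)(t|\xi|)}$. These operators have real Schwartz kernels, so they preserve self-adjointness. We shall find $a_j\in L_p(\N)$ such that
\begin{equation}\label{aj}
\pm H_{j,t}f\le a_j\ \text{ for all }t>0,\qquad \|a_j\|_p\lesssim2^{-j(\Re\sigma+\kappa)}\|f\|_p .
\end{equation}
This proves the theorem. Indeed, $\sum_jH_{j,t}$ then converges to a bounded operator on $L_p(\N)$, which extends $T_{h(t|\xi|)}$ from $\Sc(\N)$, and $\pm\sum_jH_{j,t}f\le\sum_ja_j$.

For $j=0$ the kernel is $t^{-2}\Phi(y/t)$ with $\Phi$ a real Schwartz function. Since $|\Phi(y)|\lesssim\sum_{l\ge0}2^{-3l}1_{\{|y|\le2^l\}}$, \eqref{aj} follows from \eqref{HL}.

Let $j\ge1$ and $\lambda=2^j$. By \eqref{Bessel}, the two families
\[
\lambda^\gamma(h\beta_j)(t|\xi|)\qquad\text{and}\qquad\lambda^{\gamma-1}\partial_t\big[(h\beta_j)(t|\xi|)\big]
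\]
are admissible. The first has amplitudes $c_{\pm,t}(\xi)=\lambda^\gamma b_\pm(\lambda t|\xi|)\beta(t|\xi|)$, and the second has amplitudes $\pm i|\xi|c_{\pm,t}+\lambda^{-1}\partial_tc_{\pm,t}$. Let $g\in L_p(\N)$ be self-adjoint. By Lemma \ref{major}(ii) and \eqref{adm}, there is an $a$ with $\pm H_{j,t}g\le a$ for $1\le t\le2$ and
\[
\|a\|_p\lesssim\lambda^{\frac1p-\gamma+s_p-\kappa}\|g\|_p=\lambda^{-\Re\sigma-\kappa}\|g\|_p .
\]
By a dilation of $\R^2$, the same holds on each interval $2^k\le t\le2^{k+1}$, $k\in\Z$, with the same constant. On that interval $H_{j,t}f=H_{j,t}g_k$, where $g_k=T_{\psi(2^k|\xi|/\lambda)}f$ is self-adjoint. Lemma \ref{orth} gives $\sum_k\|g_k\|_p^p\lesssim\|f\|_p^p$. Hence Lemma \ref{major}(i) combines the majorants for the different $k$ into one $a_j$ satisfying \eqref{aj}. \qed

\section{Proof of Proposition \ref{key}}\label{S4}

Fix $\varepsilon>0$. Let $K\ge100$ be an integer, to be chosen in terms of $\varepsilon$ alone. From now on the constants in $\lesssim$ may depend on $K$, whereas $C$, $C_0$ and the constants in $O(\cdot)$ are absolute.

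By a partition of unity that does not depend on $\lambda$, the function $\psi(|\xi|)$ is a finite sum of smooth functions $q(\xi)$, each supported in a disc $D$ of radius $K^{-2}$ with centre in $\{1/8\le|\xi|\le4\}$. Fix one of them and put $v(t)=T_{e^{it|\xi|}q(\xi/\lambda)}f$. We shall prove
\begin{gather}
\|v(t)\|_2\lesssim\|f\|_2,\qquad\|v(t)\|_\infty\lesssim\lambda^{1/2}\|f\|_\infty\qquad(|t|\le2),\label{ends}\\
\Big(\int_{-2}^2\|v(t)\|_4^4\,dt\Big)^{1/4}\lesssim\lambda^{1/8+\varepsilon}\|f\|_4 .\label{L4}
\end{gather}
Interpolation then bounds the norm in $L_p([-2,2];L_p(\N))$ with the factor $\lambda^{\frac14-\frac1{2p}+\varepsilon}$ if $2<p\le4$, and $\lambda^{\frac12-\frac3{2p}+\varepsilon}$ if $4\le p<\infty$. In both cases this is $\lambda^{s_p-\kappa(p)+\varepsilon}$, which proves the proposition.

\subsection{Some lemmas}
Fix a continuous branch of $\arg$ on the cone over $D$. Take $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\sum_{\nu\in\Z}\chi(\cdot-\nu)=1$, and define
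\[
m_\nu(\xi)=q(\xi/\lambda)\,\chi(\lambda^{1/2}\arg\xi-\nu),\qquad v_\nu(t)=T_{e^{it|\xi|}m_\nu}f .
\]
Then $v=\sum_\nu v_\nu$, and the $\nu$ with $m_\nu\ne0$ lie among at most $4\lambda^{1/2}$ consecutive integers. The next two lemmas are proved in Section \ref{S5}.

\begin{lemma}\label{kernel}
For all $\nu\in\Z$ and $t\in\R$, we have $\|(e^{it|\cdot|}m_\nu)^\vee\|_1\lesssim(1+|t|)^4$.
\end{lemma}

\begin{lemma}\label{geo}
Let $\rho>0$. Suppose that $\zeta_1,\dots,\zeta_4\in D$ have arguments $\omega_1,\dots,\omega_4$ in an interval of length $2\rho$, and that
\[
\zeta_1+\zeta_3=\zeta_2+\zeta_4,\qquad\big||\zeta_1|-|\zeta_2|+|\zeta_3|-|\zeta_4|\big|\le(\rho/K)^2 .
\]
Then, possibly after interchanging the indices $2$ and $4$,
\[
|\omega_1-\omega_2|+|\omega_3-\omega_4|\le C\rho/K .
\]
\end{lemma}

The first bound in \eqref{ends} is Plancherel's theorem. The second follows from Lemma \ref{kernel} and \eqref{Young} by summing over $\nu$.

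\subsection{An $L_4$ estimate}
To prove \eqref{L4} we may assume $f\in\Sc(\N)$. Fix a Schwartz function $w\ge0$ on $\R$ such that $w\ge1$ on $[-2,2]$ and $\hat w$ is supported in $[-1,1]$. Write
\[
\|F\|_w=\Big(\int_\R\|F(t)\|_4^4\,w(t)\,dt\Big)^{1/4}.
\]
Since $\sum_\nu|m_\nu|^2\le\|q\|_\infty^2$, Lemmas \ref{kernel} and \ref{orth}, applied at each fixed $t$, give
\begin{equation}\label{last}
\sum_\nu\|v_\nu\|_w^4\lesssim\|f\|_4^4\int_\R(1+|t|)^{16}w(t)\,dt\lesssim\|f\|_4^4 .
\end{equation}
For a finite set $B\subset\Z$ put $v_B=\sum_{\nu\in B}v_\nu$ and $m_B=\sum_{\nu\in B}m_\nu$.

\begin{lemma}\label{step}
Let $L\ge1$ be an integer and let $B=\{\nu_0+1,\dots,\nu_0+KL\}$. Split $B$ into consecutive blocks $B_1,\dots,B_K$ of $L$ integers each. Then, with an absolute constant $C_0$,
\[
\|v_B\|_w^4\le C_0K\sum_{b=1}^K\|v_{B_b}\|_w^4 .
\]
\end{lemma}

\begin{proof}
Since $\|x\|_4^4=\varphi(x^*xx^*x)$, the left side is the sum over $\mathbf b=(b_1,\dots,b_4)\in\{1,\dots,K\}^4$ of
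\[
\Lambda(\mathbf b)=\int_\R\varphi\big(v_{B_{b_1}}(t)^*\,v_{B_{b_2}}(t)\,v_{B_{b_3}}(t)^*\,v_{B_{b_4}}(t)\big)\,w(t)\,dt .
\]
Insert \eqref{quartic} and integrate in $t$ first. This produces the factor $\hat w(|\xi_1|-|\xi_2|+|\xi_3|-|\xi_4|)$. So if $\Lambda(\mathbf b)\ne0$, there are points $\xi_i$ with $m_{B_{b_i}}(\xi_i)\ne0$ such that
\[
\xi_1+\xi_3=\xi_2+\xi_4,\qquad\big||\xi_1|-|\xi_2|+|\xi_3|-|\xi_4|\big|\le1 .
\]
The support of $\chi$ shows that
\begin{equation}\label{where}
\big|\lambda^{1/2}\arg\xi_i-\nu_0-b_iL\big|\le L .
\end{equation}
Put $\rho=KL\lambda^{-1/2}$. The four arguments lie in an interval of length $(K+1)L\lambda^{-1/2}\le2\rho$, and $\lambda^{-1}\le(\rho/K)^2$. Thus Lemma \ref{geo} applies to $\zeta_i=\xi_i/\lambda$, and together with \eqref{where} it gives
\[
|b_1-b_2|+|b_3-b_4|\le C+4\qquad\text{or}\qquad|b_1-b_4|+|b_3-b_2|\le C+4 .
\]
Consequently, among the $\mathbf b$ with $\Lambda(\mathbf b)\neq0$, each pair $(b_1,b_3)$ occurs at most $C_0$ times, and so does each pair $(b_2,b_4)$.

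Let $X_b=\|v_{B_b}\|_w$. By H\"older's inequality,
\[
|\Lambda(\mathbf b)|\le X_{b_1}X_{b_2}X_{b_3}X_{b_4}\le\tfrac12\big(X_{b_1}^2X_{b_3}^2+X_{b_2}^2X_{b_4}^2\big).
\]
Summing over the $\mathbf b$ with $\Lambda(\mathbf b)\ne0$, we obtain
\[
\|v_B\|_w^4\le C_0\Big(\sum_{b=1}^KX_b^2\Big)^2\le C_0K\sum_{b=1}^KX_b^4 .\qedhere
\]
\end{proof}

Now choose $K$ so large that $C_0\le K^\varepsilon$, and let $n$ be the integer with $4\lambda^{1/2}\le K^n<4K\lambda^{1/2}$. Then $v=v_B$ for a set $B$ of $K^n$ consecutive integers. Applying Lemma \ref{step} with $L=K^{n-1},\dots,K,1$ in turn, and then \eqref{last}, we get
\[
\|v\|_w^4\le(C_0K)^n\sum_\nu\|v_\nu\|_w^4\lesssim K^{n(1+\varepsilon)}\|f\|_4^4\lesssim\lambda^{(1+\varepsilon)/2}\|f\|_4^4 .
\]
This implies \eqref{L4}, and Proposition \ref{key} follows. \qed

\section{Proofs of Lemma \ref{kernel} and Lemma \ref{geo}}\label{S5}

\subsection{Proof of Lemma \ref{kernel}}
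Put $\delta=\lambda^{-1/2}\le1$. Rotate by the angle $-\nu\delta$, so that the symbol is supported where $|\arg\xi|\le\delta$, and let $\tilde q$ be the rotated copy of $q$. Substitute $\xi=(\lambda\eta_1,\lambda^{1/2}\eta_2)$ and multiply by the character $e^{-it\lambda\eta_1}$. These operations do not change the $L_1$ norm of the kernel, and they turn the symbol into
\[
\tilde q(\eta_1,\delta\eta_2)\;\chi\Big(\frac1\delta\arctan\frac{\delta\eta_2}{\eta_1}\Big)\,
\exp\Bigg(\frac{it\,\eta_2^2}{\eta_1+\sqrt{\eta_1^2+\delta^2\eta_2^2}}\Bigg).
\]
It is supported in $\{1/20\le\eta_1\le5,\ |\eta_2|\le5\}$. On this set its derivatives of order at most $4$ are $\lesssim(1+|t|)^4$, uniformly in $0<\delta\le1$. The lemma follows from \eqref{C4}. \qed

\subsection{Proof of Lemma \ref{geo}}
The point $(\zeta_1+\zeta_3)/2=(\zeta_2+\zeta_4)/2$ lies in $D$, and its argument lies between $\omega_1$ and $\omega_3$. Rotate so that this argument is $0$. Write $r_i=|\zeta_i|$, and let $r\in[1/8,4]$ be the modulus of the centre of $D$. Then
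\[
|\omega_i|\le2\rho,\qquad\omega_i=O(K^{-2}),\qquad r_i=r+O(K^{-2}).
\]
Therefore
\[
r_i\sin\omega_i=r\omega_i+O(\rho K^{-2}),\qquad 2r_i(1-\cos\omega_i)=r\omega_i^2+O(\rho^2K^{-2}).
\]
The second coordinates of $\zeta_1+\zeta_3$ and $\zeta_2+\zeta_4$ vanish, so
\begin{equation}\label{lin}
\omega_3=-\omega_1+O(\rho K^{-2}),\qquad\omega_4=-\omega_2+O(\rho K^{-2}).
\end{equation}
Their first coordinates agree, so
\[
\sum_{i=1}^4(-1)^ir_i(1-\cos\omega_i)=\sum_{i=1}^4(-1)^ir_i=O(\rho^2K^{-2}).
\]
Hence $\omega_1^2+\omega_3^2-\omega_2^2-\omega_4^2=O(\rho^2K^{-2})$, and \eqref{lin} turns this into
\[
(\omega_1-\omega_2)(\omega_1+\omega_2)=O(\rho^2K^{-2}).
\]
One of the two factors is therefore $O(\rho/K)$. If it is the first, then \eqref{lin} gives $\omega_3-\omega_4=O(\rho/K)$ as well. If it is the second, then \eqref{lin} shows that $\omega_1-\omega_4$ and $\omega_3-\omega_2$ are both $O(\rho/K)$. \qed

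\end{document}
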